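# Approximating Mixed Distances to Single-Peakedness

Claude

*Autonomous unpublished manuscript*

## Abstract

An electorate can fail to be single-peaked for several reasons at once: some voters ignore the axis, some candidates have no place on it, and the other voters misplace a few candidates. Erdélyi, Lackner, and Pfandler proposed combining the corresponding distance measures and left the complexity of such mixed distances open.

We determine their approximability for all three kinds of deletion. Suppose that deleting a voter costs α, deleting a candidate costs β, and deleting a candidate from a single vote costs 1. We give a polynomial-time algorithm with ratio O(√min{α,β}), and show under the Unique Games Conjecture that this is optimal up to a constant factor for every choice of prices with α finite. If voters may not be deleted, the ratio is constant. If α is part of the input, even almost polynomial ratios are NP-hard to achieve, also when swaps replace local deletions.

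## 1. Introduction

Single-peaked preferences (Black, 1948) guarantee weak Condorcet winners and make many voting problems tractable. Since one misplaced candidate can destroy the property, much work has gone into measuring how close a profile is to having it. Erdélyi, Lackner, and Pfandler (2017) compared nine such measures and proved five of them NP-hard to compute.

Each of these measures tolerates one kind of deviation, whereas data may contain several. Erdélyi et al. therefore close their paper by proposing *mixed* distances, in which operations are weighed against each other. They also ask for approximation algorithms beyond voter and candidate deletion. Both questions concern the same task: finding the axis of an electorate that contains noise as well as outliers.

Our contributions are as follows.

- We approximate every weighted mixture of voter deletion, candidate deletion, and local candidate deletion within O(√min{α,β}).
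- We prove a matching lower bound under the Unique Games Conjecture. For a variant with budgets instead of prices, we prove a matching lower bound assuming only P ≠ NP.
- Without voter deletion, the ratio is constant. To our knowledge this is new even if local deletions are the only operation.
- Mixing swaps with voter deletion, or with one additional axis, rules out every constant ratio. The latter result assumes the Unique Games Conjecture.

Thus outlying voters and local noise can each be handled within a constant factor, but not together.

### 1.1 Related Work

Outlying voters, or *mavericks*, were studied by Faliszewski, Hemaspaandra, and Hemaspaandra (2014). Voter deletion is NP-hard (Bredereck, Chen, & Woeginger, 2016; Erdélyi et al., 2017), and candidate deletion is polynomial (Erdélyi et al., 2017). The closest approximation results are those of Elkind and Lackner (2014) for these two operations. They use forbidden subprofiles (Ballester & Haeringer, 2011), which also give a constant ratio for mixing the two. After local deletions, however, minimal obstructions can be arbitrarily large. Faliszewski et al. (2026) give a fixed-parameter algorithm for global swaps. See Elkind, Lackner, and Peters (2022) for a survey.

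Several of our tools are borrowed. Using an input vote as a reference is folklore in rank aggregation (see Chakraborty, Das, & Krauthgamer, 2021). The sign-recovery problem that results resembles gapless minimum error correction (Garg & Mömke, 2018). Our partition lemma adapts the repeated chopping of Klein, Plotkin, and Rao (1993), which Lee (2017) extended to intersection graphs. The definition of safe candidates uses the Hardy–Littlewood covering argument. Appendix B uses the subcube test of Bansal and Khot (2009); see also Svensson (2013).

### 1.2 Organization

Section 2 fixes notation, and Section 3 defines mixed distances and states the main theorem. Section 4 collects two basic lemmas. Section 5 contains the lower bounds and the algorithm, and Section 6 concludes. Two auxiliary lemmas are proved in the appendices.

## 2. Preliminaries

A *profile* P consists of n votes, each a total order ≻_v on a set C of m candidates. An *axis* is a left-to-right order of C. A vote has a *valley* at b if b lies on the axis between two candidates that the vote prefers to b. A vote on any subset of C is *single-peaked* on the axis if it has no valley. A *swap* exchanges two adjacent candidates of a vote.

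A *range* is a set of consecutive integers. The *span* of an edge between two integers is the interval between its ends. Edges y₁y₃ and y₂y₄ *cross* if y₁ < y₂ < y₃ < y₄. If edges have signs ±1, the sign of a walk is the product of the signs of its edges.

## 3. Mixed Distances

**Definition 3.1.** A *repair* of P consists of an axis, a set V₀ of deleted voters, a set D of globally deleted candidates, and a set D_v of locally deleted candidates for each v ∉ V₀. Every vote v ∉ V₀, restricted to C ∖ (D ∪ D_v), must be single-peaked on the axis. For prices α, β ≥ 1, the repair costs

$$\alpha|V_0|+\beta|D|+\sum_{v\notin V_0}|D_v|.$$

Prices are rational or infinite, and an infinite price forbids the operation. The minimum cost is the *mixed distance* MD(P).

**Example.** Take 100 votes *abcde*, 100 votes *edcba*, and the votes *abced* and *aebdc*. On the axis *abcde*, the last two need one and two local deletions, respectively. Since the last voter could be deleted instead, MD(P) ≤ 1 + min{α,2}.

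| MIXED DISTANCE SINGLE-PEAKED CONSISTENCY | |
|---|---|
| **Given:** | A profile P and prices α, β. |
| **Task:** | Find a repair of minimum cost. |

**Theorem 3.2.**

1. *A deterministic polynomial-time algorithm finds a repair of cost at most 10⁶·⌈√min{α,β}⌉·MD(P) if α < ∞, and at most 10⁶·MD(P) if α = ∞.*
2. *Assume the Unique Games Conjecture. For all fixed prices with α < ∞, it is NP-hard to approximate MD within any ratio below ⌊√min{α,β}⌋/144.*

The constants have not been optimized.

## 4. Basic Results about Guided Axes

Fix a total order of the candidates, the *guide*, and name them 1,…,m in this order. For x ∈ {−1,+1}^m, build the axis A(x) by inserting the candidates one by one. Candidate c goes to the left end if x_c = −1 and to the right end otherwise. We call x_c the *side* of c.

**Lemma 4.1.** *Let c < b < a. On A(x), the middle one of these three candidates is b if x_b = x_a, and c otherwise.*

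*Proof.* Candidate a lies on side x_a of both b and c, and b lies on side x_b of c. ∎

In particular, a vote is single-peaked on A(x) if it ranks 1 first and ranks the candidates of each side in guide order.

**Lemma 4.2.** *For some vote u of P taken as the guide, there is a repair with an axis A(x) and cost at most 2·MD(P).*

*Proof.* An optimal repair keeps at least one voter. Among the kept voters choose u with |D_u| minimum, and add D_u to every D_v. This at most doubles the cost. In C ∖ (D ∪ D_u), each candidate lies to the left of all candidates that u prefers to it, or to the right of all of them. Hence the axis agrees with some A(x) on this set, which contains every remaining vote. ∎

## 5. Computational Results

### 5.1 Hardness Results

A *q-formula* consists of K clauses over N variables. Each clause is a disjunction of q terms, and each term is a nonempty conjunction of unnegated variables. For a set T of true variables, let unsat(T) be the number of unsatisfied clauses.

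**The construction.** Fix positive integers M ≥ q, λ, and R. Each clause gets R *gadgets*. A gadget consists of candidate blocks Z, B₀, B₁,…, B_{2q}. The blocks Z, B₀, and B_{2q} have size M, and the others are singletons. The *base order* lists the gadgets one after another, each in this block order. Every vote agrees with the base order except as stated below.

- There are two *frame groups* of λ(N+1) voters each. The first casts the base order. The second exchanges B_{2j−2} with B_{2j−1} for j = 1,…,q in every gadget.
- Each variable has a group of λ voters. They exchange B_{2j−1} with B_{2j} in a gadget whenever the variable occurs in the j-th term of its clause.
- Each gadget has one *closing voter*, who ranks this gadget as Z, B_{2q}, B₀, B₁,…, B_{2q−1}.

**Lemma 5.1.**

(a) *For every T there is a repair that deletes λ|T| voters and no candidate globally. Local deletions are made only by closing voters: at most 2q each if T satisfies the clause, and at most 2q+M otherwise.*

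(b) *For every repair there is a set T such that at least λ|T|/2 voters are deleted and the following holds. In each gadget of a clause not satisfied by T, the closing voter is deleted, or a candidate is deleted globally, or at least min{λ/2, M} local deletions occur.*

*If swaps replace local deletions, (a) holds for satisfying T with 8qM swaps per closing voter. If moreover no candidates are deleted, (b) holds with min{λ/2, M²} swaps between candidates of the gadget.*

*Proof.* (a) Delete the groups of the variables in T, and use the base order as the guide. Give all candidates of a block the same side. In each gadget, put consecutive blocks B_{i−1}, B_i on opposite sides, with one exception: if the clause is satisfied, choose a true term j and put B_{2j−1}, B_{2j} on the same side. The remaining frame and variable voters exchange only blocks on opposite sides, so their votes are single-peaked.

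If the clause is satisfied, B₀ and B_{2q} are on opposite sides, and the closing voter deletes B₁,…, B_{2q−1}. Alternatively she moves those of them that lie on the side of B_{2q} in front of that block, using at most 2q(2M+2q) ≤ 8qM swaps. If the clause is unsatisfied, she also deletes B₀.

(b) If at least λN voters are deleted, let T contain all variables. Otherwise let T contain the variables that lose at least half of their group. Then both frame groups, and all groups of variables outside T, keep more than λ/2 voters.

Suppose that none of the three alternatives holds in some gadget of an unsatisfied clause. Each of the groups just mentioned has a voter whose ranking of the gadget is intact. The closing voter retains some z ∈ Z, b₀ ∈ B₀, and b_{2q} ∈ B_{2q} in their original order. For swaps, this holds because there are M³ such triples and a swap affects at most M of them. Write B_i = {b_i} for the other blocks.

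If one vote has z ≻ b ≻ b′ and another has z ≻ b′ ≻ b, then z lies between b and b′ on the axis. Every term has a variable outside T, so this applies to every pair b_{i−1}, b_i. It also applies to b₀, b_{2q}. These pairs form an odd cycle, so they cannot all be separated by z. ∎

We first obtain a bound that needs no conjecture.

**Theorem 5.2.** *Let β = ∞ and let α be part of the input. For every ε > 0, it is NP-hard to approximate MD within $2^{\log^{1-\varepsilon}(nm)}$. The same holds if swaps of price 1 replace local deletions.*

*Proof.* Let k* be the minimum size of a satisfying set of a q-formula of size s, with q unrestricted. Approximating k* within $2^{\log^{1-\varepsilon}s}$ is NP-hard for every ε > 0 (Dinur & Safra, 2004).

Take M = 8qKN, λ = 2M², and R = λN. Set α = M for local deletions and α = M² for swaps. By Lemma 5.1(a), the optimum is at most αλk* + αλ ≤ 2αλk*. By (b), every repair costs at least min{αλk*/2, Rα} = αλk*/2. The profile has size polynomial in s, and the claim follows. ∎

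For fixed prices we need formulas in which small sets leave many clauses unsatisfied. The next lemma is proved in Appendix B.

**Lemma 5.3.** *Assume the Unique Games Conjecture. For every q ≥ 2, it is NP-hard to distinguish the following kinds of q-formulas.*

- *Yes: some T with |T| = N/q has unsat(T) ≤ 2K/q.*
- *No: every T with |T| ≤ N/8 has unsat(T) ≥ K/2.*

*Proof of Theorem 3.2(2).* Let q = ⌊√min{α,β}⌋. We may assume q ≥ 2. Take M = q², λ = 2MK, and R = ⌈2αN⌉. With S = αλN, we have S ≤ RKq² ≤ 2S.

In the Yes case, Lemma 5.1(a) gives a repair of cost at most

$$S/q+RK\,(2q+2M/q)\le 9S/q.$$

In the No case, take any repair and the set T from Lemma 5.1(b). If |T| > N/8, the deleted voters cost at least S/16. Otherwise at least RK/2 gadgets each incur a separate cost of at least min{α, β, M} = q², for a total of at least S/2. The gap is at least q/144. ∎

Erdélyi et al. specifically suggest combining swaps with a second axis. Their voter deletion gadget shows that this is hard as well.

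**Proposition 5.4.** *Under the Unique Games Conjecture, it is NP-hard to approximate within any constant the number of swaps needed to make every vote single-peaked on one of two axes.*

*Proof.* Under the conjecture, the minimum number of monochromatic edges in a 2-coloring of a graph has no constant-factor approximation (Khot, Kindler, Mossel, & O'Donnell, 2007). Create a voter for each vertex and a block {a,b,c,d} for each edge. All voters order the blocks alike. The two ends of an edge rank its block as *acbd* and *dcba*, and everyone else ranks it as *cbda*.

The orders *acbd* and *dcba* have no common axis, so every monochromatic edge needs a swap within its block. Conversely, three swaps turn *acbd* into *cbda*. After doing this for each monochromatic edge, each color class is single-peaked within each block. It uses either the axis *acbd* with top candidates in {a,c}, or the axis *dcba* with top candidates in {d,c}. Inserting the axis of all earlier blocks between these two adjacent candidates yields an axis for the whole class. Hence the two optima differ by a factor of at most 3. ∎

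### 5.2 A Polynomial-Time Approximation Algorithm

By Lemma 4.2 we may try every vote as the guide and look only for the sides x. We derive parity conditions on x from the votes and use a linear program to decide which to give up. Conditions that cross each other imply further conditions, and this is what makes rounding possible.

#### 5.2.1 Windows and Links

A candidate b ≥ 2 is *low* for voter v if v prefers at least half of 1,…,b−1 to b. Otherwise b is *high* for v. A *conflict* of v is a triple c < b < a such that b is high and v prefers both a and c to b.

**Definition 5.5.** A *window* of v has a range [b,a] with 2 ≤ b < a, a *support*, and a *pattern* χ: [b,a] → {−1,+1}. There are two types.

- *Type I* exists if a ≻_v b. Its support is {a,b}. For y ≠ b, χ(y) = +1 exactly if y ≻_v b. Moreover, χ(b) = +1 exactly if b is high.
- *Type II* exists if a ≻_v 1 and b ≻_v 1. Its support is {1,a,b}, and χ(y) = +1 exactly if y ≻_v 1.

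For Y ⊆ C, let Y⁺ be the union of all ranges J with |J ∩ Y| ≥ |J|/8. Then Y ⊆ Y⁺. A minimal family of such ranges covering Y⁺ covers no point more than twice, so

$$|Y^+|\le 16|Y|. \tag{1}$$

Given a repair, a candidate is *safe* for a kept voter v if it lies outside D⁺ ∪ D_v⁺. In any range that contains a safe candidate, fewer than a quarter of the candidates belong to D ∪ D_v.

**Lemma 5.6.** *Consider a repair with axis A(x) and a kept voter v. If a window of v with range [b,a] has a safe support, then χ(y) = x_a x_y for all y ∈ [b,a] ∖ (D ∪ D_v). Furthermore, no conflict of v consists of safe candidates.*

*Proof.* We use Lemma 4.1 and the absence of valleys among undeleted candidates. Since b is safe, fewer than b/4 ≤ (b−1)/2 of the candidates 1,…,b−1 are deleted. Let y be undeleted with b < y < a.

Suppose the window has type I and b is low. Then some undeleted c < b satisfies c ≻_v b. As there is no valley at b, we get x_b ≠ x_a. If x_y = x_a, then y lies between c and a, which forces y ≻_v b. Otherwise b lies between y and a, which forces b ≻_v y.

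In the remaining cases, some undeleted c < b is ranked below both a and b. For type I this holds because b is high, and for type II we take c = 1. As there is no valley at c, we get x_b = x_a. If x_y = x_a, then y lies between b and a and is preferred to the worse of the two, so χ(y) = +1. Otherwise c lies between y and a, so c ≻_v y and χ(y) = −1.

In all cases the formula also holds for y = a and y = b. Finally, a safe conflict c < b < a would give x_b = x_a by the previous paragraph, and hence a valley at b. ∎

**Definition 5.7.** A *link* between candidates y < y′ consists of a window W placed at y and a window W′ placed at y′, where both ranges contain [y,y′]. If χ and χ′ are their patterns, the *sign* of the link is

$$\chi(y)\,\chi'(y')\cdot\operatorname{sgn}\sum_{r=y}^{y'}\chi(r)\chi'(r),\qquad\text{with }\operatorname{sgn}0=+1.$$

The *own link* of a window places it at both ends of its range [b,a]. Its sign is χ(b)χ(a).

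The linear program has variables w_v, z_c, z_{v,c} ∈ [0,1] for the three kinds of deletion. A window of v placed at y *involves* w_v, together with z_c and z_{v,c} for c = y and for each c in its support. The *weight* of a link is the sum of the variables involved in its two placed windows. It has at most two w-terms and sixteen z-terms. We minimize

$$\alpha\sum_v w_v+\beta\sum_c z_c+\sum_{v,c}z_{v,c}$$

subject to the following constraints.

- **(L1)** Every negative closed walk of links has weight at least 1.
- **(L2)** For every conflict F of a voter v, we have w_v + Σ_{c∈F}(z_c + z_{v,c}) ≥ 1.

Variables with an infinite price are fixed to 0. We solve the program once with z₁ = 0 and, if β < ∞, once with z₁ = 1. Let LP be the smaller optimum. There are polynomially many links, and (L1) can be separated by shortest paths in the graph on pairs (candidate, sign). Hence LP is computable in polynomial time.

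**Lemma 5.8.** *For the guide of Lemma 4.2, LP ≤ 32·MD(P).*

*Proof.* Take the repair of that lemma, and let the variables be the indicators of V₀, D⁺, and the sets D_v⁺. By (1), the cost is at most 32·MD(P). Lemma 5.6 gives (L2).

Consider a link of weight 0. By Lemma 5.6 and the safety of y, there is σ ∈ {−1,+1} such that χ(r) = σx_r for r = y and for more than three quarters of [y,y′]. Likewise χ′(r) = σ′x_r for r = y′ and for more than three quarters of [y,y′]. Thus χχ′ = σσ′ on more than half of this range, and the sign of the link is x_y x_{y′}. Every closed walk of such links is positive. Since all weights are integers, (L1) follows. ∎

#### 5.2.2 Deleting Voters

Let γ = 1/2000. Set t = ⌈√min{α,β}⌉ if α < ∞, and t = m otherwise. Starting from an optimal solution, we proceed as follows.

1. If α ≤ β or α = ∞, delete every voter v with Σ_c z_{v,c} > t.
2. Otherwise, increase z_c by Σ_v z_{v,c}/t for every c ≥ 2. Values above 1 are harmless.
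3. In either case, delete every voter with w_v ≥ 1/(10⁴t).

If α = ∞, these steps change nothing. Otherwise Step 1 costs at most t·LP, because α ≤ t². Step 2 raises the objective by at most t·LP, because β ≤ t². Step 3 costs at most 10⁴t·LP.

The *length* of a link is the largest z-value it involves. Let G be the multigraph on the candidates c ≥ 2 with z_c ≤ γ whose edges are the links of length at most γ that use only kept voters. It has three properties.

- **(G1)** If edges y₁y₃ and y₂y₄ cross, there is an edge y₂y₃ no longer than the longer of the two.
- **(G2)** If exactly one end of an edge lies strictly inside the span of an edge e, then this end is adjacent to an end of e.
- **(G3)** Let v be the voter whose window is placed at the smaller end of an edge e. Every vertex r strictly inside the span of e with z_{v,r} ≤ γ is adjacent to that end.

For (G1), combine the windows placed at y₂ and y₃. Property (G2) follows, since the two edges share an end or cross. For (G3), place the same window at r.

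Many small values w_v could add up along a long walk. The next lemma shows that the threshold of Step 3 suffices nevertheless.

**Lemma 5.9.** *Every closed walk in G of length less than 25γ is positive.*

*Proof.* Call a closed walk in G *small* if it has length at most 39γ and at most 2006t edges. Its weight is at most 16·39γ + 2·2006/10⁴ < 1, so it is positive by (L1).

Suppose that some negative closed walk has length less than 25γ, and call its edge occurrences *old*. Consider the negative closed walks that use each old occurrence at most once, together with at most ten further, *new*, edges of G. Choose such a walk Γ with the fewest old edges and, subject to this, the fewest new edges.

Then Γ is a cycle, since at a repeated vertex it would split into two closed walks, one of them negative. Its length is less than 35γ. As it is not small, it has more than ten edges.

If Γ has at least nine new edges, cut it into three arcs with at least three new edges each. Otherwise cut it into three arcs with at least one old edge each. Let p₁ < p₂ < p₃ be the cutting vertices. The arc from p₁ to p₃ has an edge e with p₂ strictly inside its span. Name the ends of e so that the path Γ − e visits y₁, p₁, p₂, p₃, y₃ in this order.

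Call a vertex *attached* if it is an end of e or is adjacent in G to one. For i ∈ {1,3}, let r_i be the first attached vertex on the path from p₂ to y_i in Γ − e. Let Q be the part of Γ − e between r₁ and r₃.

By (G2), all inner vertices of Q lie strictly inside the span of e. By (G3), they all satisfy z_{v,r} > γ for one and the same kept voter v. If Step 1 was used, there are at most t/γ = 2000t of them. If Step 2 was used, every edge at such a vertex has length more than γ/t, so there are at most 35t of them.

Join r_i to y_i by a walk L_i of at most two edges. The closed walk formed by Q, L₃, e, and L₁ is small, and hence positive. Let Γ_i consist of L_i and the part of Γ − e between y_i and r_i. The signs of these three closed walks multiply to the sign of Γ, so Γ₁ or Γ₃ is negative.

Each Γ_i omits one of the three arcs and adds at most two new edges. If Γ has at least nine new edges, then Γ_i has fewer new edges and no more old ones. Otherwise Γ_i has fewer old edges and at most ten new ones. Both cases contradict the choice of Γ. ∎

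#### 5.2.3 Deleting Candidates

The following lemma is proved in Appendix A.

**Lemma 5.10.** *Let G be a multigraph on a set of integers, with edge lengths in [0,γ], that satisfies (G1). There is a random partition of its vertices with these properties.*

(a) *Vertices in the same part are at distance less than 12γ in G.*

(b) *A connected subgraph of diameter at most ρ is split with probability at most 2ρ/γ.*

*The possible partitions can be listed in polynomial time.*

*Proof of Theorem 3.2(1).* Draw such a partition. In each part choose a base vertex, and let x_y be the sign of a shortest path in G from the base to y. Choose all remaining sides arbitrarily.

Call an edge *cut* if its ends lie in different parts. An uncut edge yy′ forms, with the two chosen paths, a closed walk of length less than 25γ. By Lemma 5.9, its sign is x_y x_{y′}.

We now delete candidates.

- A candidate c ≥ 2 is deleted globally if z_c > γ, or if some edge at c of length at most z_c is cut. It is deleted from a kept vote v if the same condition holds with z_{v,c} in place of z_c.
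- Candidate 1 is deleted globally if z₁ = 1. It is deleted from v if z_{v,1} > γ, or if the own link of some type II window of v has length at most z_{v,1} and is cut.

*Correctness.* Consider a window of a kept voter v whose support remains in her vote. Its own link belongs to G. The length of this link equals z_c or z_{v,c} for an end c, or it equals z_{v,1} for a window of type II. If the link were cut, that candidate would have been deleted. So the link is uncut, and x_a x_b = χ(a)χ(b).

Suppose that the remaining vote has a valley at b between a and c, where c < a. Then b < a by Lemma 4.1.

- If b = 1, the type II window on [c,a] gives x_c = x_a.
- If 1 < b < c, the type I windows on [b,c] and [b,a] have own links of equal sign. Again x_c = x_a.
- If c < b, then b is low. Otherwise the triple would be a conflict violating (L2). The type I window on [b,a] therefore gives x_b ≠ x_a.

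In each case, Lemma 4.1 shows that b is not between a and c. Hence we have a repair with axis A(x).

*Cost.* The edges at c of length at most θ form a star of diameter at most 2θ. The type II own links in the rule for candidate 1 form a clique of diameter at most z_{v,1}, or there are none. By Lemma 5.10(b), every candidate deletion occurs with probability at most 4/γ = 8000 times its variable.

For α < ∞, the expected total cost is therefore at most

$$\bigl(8000(1+t)+10001\,t\bigr)\,\mathrm{LP}\le 26001\,t\cdot 32\,\mathrm{MD}(P)\le 10^6\,t\cdot\mathrm{MD}(P).$$

For α = ∞, it is at most 8000·LP ≤ 10⁶·MD(P). Trying all guides and all possible partitions makes the algorithm deterministic. ∎

### 5.3 Budgets Instead of Prices

The Local Candidate Deletion distance of Erdélyi et al. limits the number of deletions in each vote. With such a limit, the loss in the number of deleted voters can be determined assuming only P ≠ NP.

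**Theorem 5.11.** *Suppose we are given k, ℓ, and d such that some repair deletes at most k voters, at most ℓ candidates globally, and at most d candidates from each vote. In polynomial time one can find a repair with O((d+1)k) deleted voters, O(ℓ) global deletions, and O(nd) local deletions in total. Unless P = NP, the factor O(d+1) cannot be replaced by o(d).*

*Proof.* The repair of Lemma 4.2 has at most 2d local deletions per vote. By (1), the linear program thus remains feasible if we add the constraints Σ_v w_v ≤ k, Σ_c z_c ≤ 16ℓ, and Σ_c z_{v,c} ≤ 32d for all v.

Round with t = 32d+1, using Steps 1 and 3. Step 1 deletes nobody, and Step 3 deletes at most 10⁴tk voters. The expected numbers of global and local deletions are O(ℓ) and O(nd). By Markov's inequality, some partition stays within three times both expectations.

For the lower bound, vertex cover in q-uniform hypergraphs is NP-hard to approximate within q−1−ε for all q ≥ 3 and ε > 0 (Dinur, Guruswami, Khot, & Regev, 2005). View an instance with optimum k* as a q-formula whose terms are single variables. Let d = 2q, and suppose an algorithm guarantees at most κnd local deletions for a constant integer κ. Apply the construction with M = 8κKd, λ = 2M, and R = 2λN. Then n ≤ 7λNK.

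By Lemma 5.1(a), the budgets (λk*, 0, d) are feasible. By (b), a repair that deletes no candidate globally and fewer than λk*/2 voters makes at least RM/2 > κnd local deletions. Running the algorithm with voter budgets λ, 2λ,…, Nλ therefore estimates k* within twice its voter factor. This factor must be Ω(d). ∎

## 6. Conclusions and Open Questions

We have determined how well the three deletion measures can be approximated in combination. The table summarizes the results; UGC marks those that assume the Unique Games Conjecture.

| Operations | Algorithm | Lower bound |
|---|---|---|
| Global and local candidate deletion | O(1) | |
| All three deletions, prices α < ∞ and β | O(√min{α,β}) | Ω(√min{α,β}), UGC |
| All three deletions, budget d per vote | O(d+1) in the voters | Ω(d) |
| Voter deletion with local deletions or swaps, α in the input | | almost polynomial |
| Swaps and one additional axis | | no constant, UGC |

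Our constants are far too large for practice, although the rounding may perform much better than its analysis. We have no positive result for mixtures that involve swaps, and the combination of swaps with candidate deletion is a natural next case. Finally, the algorithm needs total orders to define its guide and its windows. It remains open whether the same guarantees hold for weak orders and approval ballots.

## Appendix A. Proof of Lemma 5.10

Recall that (G1) implies (G2). We may assume that the vertices lie in {1,…,m}. Choose offsets θ₁ and θ₂ independently and uniformly from [0,γ).

*First round.* In each component, let f be the distance from its smallest vertex, the *root*. Split the component into *slabs* according to ⌊(f+θ₁)/γ⌋.

*Second round.* For each slab, consider the following priced segments of the real line:

- the span of each edge with both ends in the slab, priced at the length of the edge;
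- each unit segment [i,i+1], priced at 2γ.

Let g(y) be the minimum price of covering [1,y], with g(1) = 0. Split the slab according to ⌊(g+θ₂)/γ⌋. Each offset has O(m) critical values, so all outcomes can be listed.

*Property (b).* Along an edge, f changes by at most its length. The same holds for g along an edge inside a slab, since g is nondecreasing and the span of the edge can be added to a cover. A subgraph of diameter ρ is therefore split in the first round with probability at most ρ/γ. If it lies within one slab, the same bound holds for the second round.

*Property (a).* Let y < y′ be in the same part, so that g(y′) − g(y) < γ. Take a cheapest cover of [1,y′] without redundant segments, and list it from left to right as s₁,…,s_k. Let s_i be the first segment that extends beyond y.

If s_i starts at y, the earlier segments cover [1,y], so s_i,…,s_k cost less than γ. Otherwise y is interior to s_i. Then s_i is not a unit segment and costs at most γ, while s_{i+1},…,s_k cost less than γ. In both cases s_i,…,s_k are edges of the slab with total length less than 2γ, and y ∈ s_i and y′ ∈ s_k.

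Consecutive edges of this list share an end or cross. By (G1), they can be connected using extra edges of total length less than 4γ. Any two of their ends are thus at distance less than 6γ.

It remains to show that y is at distance less than 3γ from an end of s_i; the argument for y′ and s_k is the same. We may assume that y is strictly inside s_i. The root is not, so a shortest path from y to the root leaves the interior of s_i from some vertex r. By (G2), r is adjacent to an end of s_i. This end lies in the slab of y, so f(r) > f(y) − 2γ. The distance from y to r is f(y) − f(r) < 2γ, and one more edge reaches the end of s_i.

Altogether, the distance from y to y′ is less than 3γ + 6γ + 3γ. ∎

## Appendix B. Proof of Lemma 5.3

A *unique game* is a biregular bipartite graph with sides U and W, and a permutation π_{uw} of {1,…,L} on each edge. A labeling satisfies the edge uw if π_{uw} maps the label of u to the label of w. The Unique Games Conjecture (Khot, 2002) states that for every ζ > 0 there is an L for which it is NP-hard to distinguish games where a fraction 1−ζ of the edges can be satisfied from games where at most a fraction ζ can.

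Let X be uniform on (ℤ_q ∪ {∗})^L. A *completion* of X replaces each ∗ by an element of ℤ_q. Let Y be a uniformly random completion. Each coordinate pair of (X,Y) has maximal correlation √(q/(q+1)) < 1. The bounds of Mossel (2010, Theorem 1.14 and Proposition 1.15) therefore give the following.

> For all q and μ > 0 there are δ, τ > 0 and an integer r, independent of L, with this property. If F and f take values in [0,1], 𝔼F(X) ≥ μ, 𝔼f(Y) ≥ μ, and all degree-r influences of f are at most τ, then 𝔼[F(X)f(Y)] ≥ δ.

We also use two standard facts. Degree-r influences are convex in the function, and they sum to at most r for a [0,1]-valued function.

Take μ = 1/(16q). Choose h with (1−δ)^h ≤ μ, and then ζ < min{1/(qh), τ²/(32r)}.

*The formula.* The variables are the pairs (w,y) with w ∈ W and y ∈ ℤ_q^L. Write π_{uw}y for the vector whose coordinate π_{uw}(i) equals y_i. There is one clause for each u ∈ U, each sequence w₁,…,w_h of neighbors of u, and each value of X. For j ∈ ℤ_q, its j-th term is the conjunction of the variables

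$$\bigl(w_i,\ \pi_{uw_i}(y-j\mathbf 1)\bigr)$$

over all i ≤ h and all completions y of X.

*Yes case.* Let T contain (w,y) if y is 0 at the label of w. Then |T| = N/q. A clause is satisfied if its h edges are satisfied and X is not ∗ at the label of u. This fails for at most a fraction hζ + 1/(q+1) ≤ 2/q of the clauses.

*No case.* Let |T| ≤ N/8. Let f_w(y) indicate that (w,y) ∉ T, and let f_u(y) be the average of f_w(π_{uw}y) over the neighbors w of u. By Markov's inequality, at most a quarter of the vertices u have 𝔼f_u < 1/2.

At most an eighth of the vertices u have a coordinate with degree-r influence above τ. To see this, label each such u with such a coordinate. By convexity, the corresponding coordinate has degree-r influence at least τ/2 for at least a fraction τ/2 of its neighbors. Label each w with a random one of its at most 2r/τ coordinates of such influence, or arbitrarily if there is none. If the claim failed, this would satisfy an expected fraction of at least τ²/(32r) > ζ of the edges.

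Fix any other u, and let F indicate the event 𝔼[f_u(Y) | X] < δ. Then 𝔼[F(X)f_u(Y)] < δ, so 𝔼F < μ. If F(X) = 0, each random neighbor contributes a false variable to term 0 with probability at least δ. Term 0 is therefore true with probability at most μ + (1−δ)^h ≤ 2μ.

The distribution of X is invariant under shifts, so the same bound holds for every term. Hence at most a fraction 2qμ = 1/8 of the clauses of u are satisfied. In total, T satisfies at most a fraction 1/4 + 1/8 + 1/8 = 1/2 of the clauses. ∎
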